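# Fast and Slow Rates of Max-Norm Regularization in Matrix Completion

Claude

*Autonomous unpublished manuscript*

## Abstract

We study max-norm constrained least squares for completing an exactly low-rank matrix from $n$ noisy entries. For a matrix with sides of order $d$, the known bound on its mean squared error is of order $\sqrt{d/n}$, whereas the minimax rate is $d/n$. We determine the actual rate. If the radius of the constraint exceeds a threshold set by the coherence of the target, the worst-case error at fixed rank is $d/n+d^{-1/10}n^{-3/10}$, up to logarithmic factors. The estimator is therefore nearly minimax for $n\le d^{11/7}$, and this exponent cannot be increased. If the radius is below the threshold by a constant factor, the slow rate occurs even at rank one, and even when the radius equals the max-norm of the target. The proofs compare the estimator with a calibrated fit of the noise that has small Frobenius norm.

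## 1 Introduction

Consider an unknown matrix $\Theta\in\mathbb R^{d_1\times d_2}$ of rank $r$, and put $d=d_1+d_2$. The data are
$$Y_{jk}=\Theta_{jk}+\xi_{jk},\qquad (j,k)\in\Omega, \tag{1}$$
where each index enters $\Omega$ independently with probability $\pi_{jk}$ and the errors have variance $\sigma^2$. The expected sample size is $n=\sum\pi_{jk}$. In collaborative filtering, $n$ is far below $d_1d_2$ and the $\pi_{jk}$ are unknown. We measure accuracy by $\mathrm{MSE}=\|\widehat\Theta-\Theta\|_F^2/(d_1d_2)$.

Two convex surrogates for the rank are in common use. The first is the nuclear norm. If the entries of $\Theta$ are bounded by $\alpha$, estimators based on it satisfy
$$\mathrm{MSE}\lesssim \max(\sigma^2,\alpha^2)\,rd(\log d)/n, \tag{2}$$
and the order $rd/n$ is optimal [8, 9, 11].

The second surrogate is the max-norm [12, 13]. By definition, $\|M\|_{\max}\le R$ if $M=F_1F_2^\top$ with every row of $F_1$ and $F_2$ of squared length at most $R$. It leads to the semidefinite program
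$$\widehat\Theta\in\arg\min\Big\{\sum_{(j,k)\in\Omega}(Y_{jk}-M_{jk})^2:\ \|M\|_{\max}\le R\Big\}. \tag{3}$$
Foygel and Srebro [7] analyzed (3), and Cai and Zhou [3] analyzed it with an optional entrywise constraint. For $R\ge\|\Theta\|_{\max}$, the bound of [3] gives
$$\mathrm{MSE}\lesssim R(R+\sigma)\sqrt{d/n}. \tag{4}$$
The rate $\sqrt{d/n}$ is minimax over the whole max-norm ball [3]. For exactly low-rank targets it is much slower than (2). Fang, Liu, Toh and Zhou [5] regard this as a major drawback of the max-norm, and add a nuclear penalty to remove it. On low-rank matrices, however, (4) is only an upper bound. To our knowledge, it has not been determined whether the gap belongs to the estimator or to its analysis.

We answer this question in terms of
$$\rho_n=d/n+d^{-1/10}n^{-3/10}. \tag{5}$$
Let $\mu_0$ be the coherence of $\Theta$. At fixed rank and noise level, and up to logarithmic factors, we prove the following.

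* If $R$ is a sufficiently large constant multiple of $\|\Theta\|_\infty\sqrt{\mu_0r}$, the error of (3) is at most of order $\rho_n$. This is the fast rate $d/n$ whenever $n\le d^{11/7}$.
* If $R$ is a small constant multiple of that quantity, the error can be of order $\sqrt{d/n}$, even when $R=\|\Theta\|_{\max}$, $r=1$ and $\mu_0$ is bounded.
* The second term of (5) is attained for all $n\ge d^{11/7}$.

The reason for the improvement is as follows. The max-norm ball has room to spare around $\Theta$, and least squares spends it on fitting the noise. This lowers the residual sum of squares by about $\sigma R\sqrt{nd}$. The usual analysis charges all of this to the estimation error, which gives (4). We construct a feasible perturbation of very small Frobenius norm that achieves almost the whole reduction. Only the remainder has to be charged.

Section 2 describes this construction. Section 3 gives the error bounds and Section 4 the lower bounds. Section 5 contains the proofs.

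We write $\|M\|_*$, $\|M\|_{op}$, $\|M\|_F$ and $\|M\|_\infty$ for the nuclear, spectral, Frobenius and entrywise maximum norms, and $\langle M,M'\rangle=\operatorname{tr}(M^\top M')$. The map $\mathcal P_\Omega$ sets the entries outside $\Omega$ to zero, and $\varepsilon=\mathcal P_\Omega\xi$. For a $d\times d$ matrix $X$, we denote its upper right $d_1\times d_2$ block by $X^\circ$. If $X\succeq0$ has diagonal entries at most $R$, then $\|X^\circ\|_{\max}\le R$.

## 2 A calibrated fit of the noise

Let $\pi_0=n/(d_1d_2)$. Throughout, the errors $\xi_{jk}$ are independent, symmetric and independent of $\Omega$, with variance $\sigma^2>0$. For a constant $\nu\ge2$ we assume
$$\min(d_1,d_2)\ge \frac d\nu,\qquad \frac{\pi_0}{\nu}\le\pi_{jk}\le\nu\pi_0,\qquad \mathbb E\, e^{\xi_{jk}^2/(\nu\sigma)^2}\le2,\qquad n\ge C_0d\log^4d. \tag{6}$$
The letters $c,C$ denote positive constants depending only on $\nu$. The constant $C_0=C_0(\nu)$ is taken large compared with them, which also forces $d$ to be large.

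Define
$$D=\pi_0d,\qquad L=\big\lfloor\min\{D^{1/4},(d/\sqrt D)^{1/5}\}\big\rfloor,\qquad \delta=\Big(\frac{\log d}{L}\Big)^2,\qquad u=d^{-7/L}. \tag{7}$$
Then $D\asymp n/d$ and $D\le d$. By (6), $L/\log d$ is large, so $\delta\le1$ and $u\ge1/2$. Moreover,
$$L^4\le D,\quad L^5\le \frac d{\sqrt D},\quad L^7\le d,\quad u+\frac1u\le2+C\delta,\quad \frac1{L^2\sqrt D}\asymp\rho_n. \tag{8}$$

We index the rows and columns together by $a,b\in\{1,\dots,d\}$ and put
$$W=\frac1{\sigma\sqrt D}\begin{pmatrix}0&\varepsilon\\ \varepsilon^\top&0\end{pmatrix},\qquad S_{ab}=\mathbb EW_{ab}^2 .$$
Fix a deterministic vector $s\in[1/2,1]^d$. Later, $s_a$ will be the fraction of the radius that the signal leaves unused at index $a$. We seek $Z\succeq0$ with diagonal $s$ that nearly maximizes $\langle W,Z\rangle$ and has small Frobenius norm. Set
$$g_a=\sqrt{s_a/(Ss)_a},\qquad \phi_a=s_a/g_a,\qquad H_{ab}=\sqrt{g_ag_b}\,W_{ab},\qquad \Gamma_{ab}=\mathbb EH_{ab}^2. \tag{9}$$
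By (6), $g_a$ and $\phi_a$ lie in $[c,C]$. For all $\ell,m\ge1$,
$$\Gamma\phi=\phi,\qquad (\Gamma^\ell)_{ab}\le C/d,\qquad \mathbb EH_{ab}^{2m}\le\Gamma_{ab}(Cm/D)^{m-1}. \tag{10}$$
The first relation follows from (9). It bounds the row sums of every power of $\Gamma$ by $\max\phi/\min\phi$, and together with $\Gamma_{ab}\le C/d$ this gives the second. The third follows from the moment condition in (6).

The dual certificate is the deterministic diagonal matrix $\Lambda=\Lambda(s)$ with
$$\Lambda_{aa}=\big\{1/u+\delta+u(\Gamma\mathbf 1)_a\big\}/g_a. \tag{11}$$
Its diagonal entries lie in $[c,C]$ and are continuous in $s$.

For a walk $\gamma=(v_0,\dots,v_\ell)$, write $H_\gamma=\prod_iH_{v_{i-1}v_i}$, define $\Gamma_\gamma$ in the same way, and let $\gamma_+=v_\ell$. Let $\mathcal S_\ell(a)$ be the set of self-avoiding walks of $\ell$ steps from $a$. For $0\le\ell\le L$, take $c_\ell$ proportional to $\min(\ell,L-\ell)$, with $\sum c_\ell^2=1$. Let $e_1,\dots,e_{2d}$ be the standard basis of $\mathbb R^{2d}$.

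**Construction.**

* *Path step.* For each $a$, put
$$x_a=\sum_{\ell=1}^{L-1}c_\ell\sum_{\gamma\in\mathcal S_\ell(a)}H_\gamma\sqrt{\phi_{\gamma_+}}\;e_{\gamma_+}. \tag{12}$$
* *Calibration step.* Put $\bar x_a=\sqrt{\phi_a}\,x_a/\|x_a\|$ if $\|x_a\|^2\ge\phi_a/2$, and $\bar x_a=\sqrt{\phi_a}\,e_{d+a}$ otherwise. Let $Z_{ab}=\sqrt{g_ag_b}\,\langle\bar x_a,\bar x_b\rangle$.

The matrix $Z$ is positive semidefinite with diagonal $s$. It is used only in the analysis.

**Theorem 1.** *For each $s\in[1/2,1]^d$ there is an event $\mathcal A$ of probability at least $1-d^{-8}$ on which $\Lambda\succ W$, and*
$$\mathbb E\big[\langle\Lambda-W,Z\rangle;\mathcal A\big]\le Cd\delta,\qquad \mathbb E\|Z\|_F^2\le CdL^3,\qquad \mathbb E\big[\operatorname{tr}(\Lambda-W)^{-4};\mathcal A\big]\le CdL^5. \tag{13}$$

On $\mathcal A$, every $X\succeq0$ with diagonal $s$ satisfies $\langle W,X\rangle\le\langle\Lambda,Z\rangle$. The first bound in (13) is thus a bound on the duality gap. The length $L$ acts as a regularization parameter: longer paths close the gap but increase the Frobenius norm. The last bound in (13) is needed only for the lower bounds.

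## 3 Analysis of the estimation error

Let $\Lambda$ be any positive diagonal matrix, with row block $\Lambda_{\rm r}$ and column block $\Lambda_{\rm c}$. Write $\widetilde M=\Lambda_{\rm r}^{1/2}M\Lambda_{\rm c}^{1/2}$, and let $\widetilde\Theta=\widetilde U\widetilde\Sigma\widetilde V^\top$ be a compact SVD. Define
$$X_\Lambda=\Lambda^{-1/2}\begin{pmatrix}\widetilde U\\ \widetilde V\end{pmatrix}\widetilde\Sigma\begin{pmatrix}\widetilde U\\ \widetilde V\end{pmatrix}^{\!\top}\Lambda^{-1/2}. \tag{14}$$
Then $X_\Lambda\succeq0$, $X_\Lambda^\circ=\Theta$ and $\langle\Lambda,X_\Lambda\rangle=2\|\widetilde\Theta\|_*$. We begin with a deterministic inequality.

**Theorem 2.** *Suppose that $\Lambda\succeq W$, that $Z\succeq0$, and that every diagonal entry of $X_\Lambda+RZ$ equals $R$. Then, for every solution of (3), $\Delta=\widehat\Theta-\Theta$ satisfies*
$$\|\mathcal P_\Omega\Delta\|_F^2\le R^2\|\mathcal P_\Omega Z^\circ\|_F^2+\sigma\sqrt D\,\Big\{R\langle\Lambda-W,Z\rangle+5\|\Lambda\|_{op}\sqrt r\,\|\Delta\|_F\Big\}. \tag{15}$$

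The last term of (15) is the one familiar from nuclear norm penalization. The other two are the price of fitting the noise, and Theorem 1 controls them.

To combine the two theorems, the signal must leave room at every index. With $\Theta=U\Sigma V^\top$ a compact SVD, define the coherence
$$\mu_0=\max\{(d_1/r)\|UU^\top\|_\infty,\ (d_2/r)\|VV^\top\|_\infty\}.$$

**Theorem 3.** *Assume (6) and*
$$R\ge C_0\|\Theta\|_\infty\sqrt{\mu_0r}, \tag{16}$$
*where any $R>0$ is allowed if $\Theta=0$. Then every solution of (3) satisfies*
$$\mathbb E\,\mathrm{MSE}\le C\big\{\sigma^2rd/n+R(R+\sigma)\,\rho_n\log^2d\big\}. \tag{17}$$
*In particular, if $n\le d^{11/7}$ and equality holds in (16), then*
$$\mathbb E\,\mathrm{MSE}\le CC_0^2\big(\sigma^2+\mu_0\|\Theta\|_\infty^2\big)\,rd(\log d)^2/n .$$

No condition is placed on the singular values of $\Theta$, and the estimator does not use the $\pi_{jk}$.

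The main probabilistic ingredient is a moment bound. A walk is *non-backtracking* if $v_i\ne v_{i-1}$ and $v_{i+1}\ne v_{i-1}$ for all $i$. A *circuit* $w$ is a sequence of at most four non-backtracking walks, each of between $1$ and $L$ steps, which join end to start to form a closed walk. Its *corners* are the starting points of these walks. Its *graph* consists of the edges it uses, and $H_w$ is the product of the weights $H_\gamma$ of its walks. Since the errors are symmetric, $\mathbb EH_w\ge0$.

**Lemma 1.** *Let $t\in\{2,3,4\}$. The sum of $\mathbb EH_w$ over all circuits with at most $t$ distinct corners is at most $CdL^{2t-3}$. The part of this sum coming from circuits whose graph contains a cycle is at most $CL^{2t}$.*

The proof reduces walks to diagrams in the manner of Feldheim and Sodin [6]. To pass from walks to the inequality $\Lambda\succ W$, we use the weighted Ihara–Bass identity [15], as in [1, 2, 4]. The pairing of an Ihara–Bass certificate with a locally constructed feasible point appears in Fan and Montanari [4]; see also [10] for local constructions. Those constructions are analyzed at bounded degree, where neighborhoods are trees. Here the degree grows, the prescribed diagonal is not constant, and $L$ can be far larger than the diameter of the sampling graph. We also need a sharp bound on the Frobenius norm.

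Compared with [3, 7], Theorem 3 replaces $\sqrt{d/n}$ by $\rho_n\log^2d$. When $\sigma$, $R$ and $r$ are fixed, this is of smaller order for all sample sizes $d\log^4d\ll n\le d_1d_2$. The refined bounds in [7, Theorem 3] and [3, Theorem 3.2] keep a term of order $\sigma R\sqrt{d/n}$, so they are fast only when the noise vanishes. Those papers sample with replacement. They also need neither coherence nor symmetry of the noise, and [3] allows more general sampling probabilities.

Compared with [5], Theorem 3 shows that no nuclear penalty is needed to reach the fast rate for incoherent targets when $n\le d^{11/7}$. It suffices to multiply the customary radius $\|\Theta\|_\infty\sqrt r$ of [3, 7] by a factor of order $\sqrt{\mu_0}$.

## 4 Lower bounds

We now show that neither the condition (16) nor the second term of $\rho_n$ can be removed.

**Theorem 4.** *Let $d_1=d_2$ and $\pi_{jk}=\pi_0$. Fix $\nu$, $\sigma$ and $R$, and let $d\to\infty$ with $n/(d\log^4d)\to\infty$.*

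*(i) Fix $\alpha>0$ and $\mu$ with $\alpha\le R\le\alpha\sqrt\mu/64$. There are rank-one matrices with $\|\Theta\|_\infty=\|\Theta\|_{\max}=\alpha$ and $\mu_0\le\mu$ such that, with probability tending to one, every solution of (3) satisfies*
$$\mathrm{MSE}\ge\frac{\sigma\alpha^2}{160R}\sqrt{\frac dn}.$$

*(ii) If $\Theta=0$ and $n\ge d^{11/7}$, then with probability tending to one every solution of (3) satisfies*
$$\mathrm{MSE}\ge d^{-1/10}n^{-3/10}/\log^{13}d .$$

By part (i), the threshold (16) is sharp up to a constant at rank one. The case $R=\alpha$ is the tuning prescribed in [3, 7] for $r=1$, where the entrywise constraint of [3] is vacuous. So the slow rate is the true worst-case rate of that tuning.

Now fix $r$, $\alpha$, $\mu$ and a radius $R\ge C_0\alpha\sqrt{\mu r}$, and let the noise be Gaussian. Consider all targets of rank at most $r$ with $\|\Theta\|_\infty\le\alpha$ and $\mu_0\le\mu$. This class contains the matrices $\sigma\sqrt{d_1/n}\;v\mathbf 1^\top$ with $v$ a sign vector. No estimator can guess a sign $v_j$ with error probability below a constant, so every estimator has worst-case risk at least $c\sigma^2d/n$. With Theorems 3 and 4(ii), this shows that the worst-case risk of (3) on the class is $\rho_n$, up to logarithmic factors.

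## 5 Proofs

We use the basic inequality of least squares: if $\|M\|_{\max}\le R$, then
$$\|\mathcal P_\Omega(\widehat\Theta-\Theta)\|_F^2\le\|\mathcal P_\Omega(M-\Theta)\|_F^2+2\langle\varepsilon,\widehat\Theta-M\rangle. \tag{18}$$

### 5.1 Proof of Theorem 2

The matrix $M=\Theta+RZ^\circ=(X_\Lambda+RZ)^\circ$ is feasible. We have $\varepsilon=\sigma\sqrt D\,W^\circ$ and
$$2\langle W^\circ,\widehat\Theta-M\rangle=R\langle\Lambda-W,Z\rangle+2\langle W^\circ,\Delta\rangle-R\langle\Lambda,Z\rangle .$$
By (18), it suffices to bound the sum of the last two terms by $5\|\Lambda\|_{op}\sqrt r\|\Delta\|_F$.

Write $\widehat\Theta=F_1F_2^\top$ with squared row lengths at most $R$. Then
$$2\|\widetilde\Theta+\widetilde\Delta\|_*\le\|\Lambda_{\rm r}^{1/2}F_1\|_F^2+\|\Lambda_{\rm c}^{1/2}F_2\|_F^2\le R\operatorname{tr}\Lambda=2\|\widetilde\Theta\|_*+R\langle\Lambda,Z\rangle .$$
Let $\Delta^\perp=(I-\widetilde U\widetilde U^\top)\widetilde\Delta(I-\widetilde V\widetilde V^\top)$. The subgradient inequality for the nuclear norm gives
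$$\tfrac12R\langle\Lambda,Z\rangle\ge\langle\widetilde U\widetilde V^\top,\widetilde\Delta\rangle+\|\Delta^\perp\|_*\ge\|\Delta^\perp\|_*-\sqrt r\|\widetilde\Delta\|_F .$$

The hypothesis $\Lambda\succeq W$ means that $\|\Lambda_{\rm r}^{-1/2}W^\circ\Lambda_{\rm c}^{-1/2}\|_{op}\le1$. Since $\widetilde\Delta-\Delta^\perp$ has rank at most $2r$ and Frobenius norm at most $\|\widetilde\Delta\|_F$,
$$\langle W^\circ,\Delta\rangle\le\|\widetilde\Delta\|_*\le\|\Delta^\perp\|_*+\sqrt{2r}\|\widetilde\Delta\|_F .$$
Subtract the last two displays, and use $2(1+\sqrt2)\le5$ and $\|\widetilde\Delta\|_F\le\|\Lambda\|_{op}\|\Delta\|_F$. $\square$

### 5.2 Proof of Lemma 1

Only circuits that use every edge an even number of times contribute. The graph of such a circuit is connected and has at most $2L$ edges.

Call a vertex a *node* if it is a corner or has degree at least three. Since the walks do not backtrack, every other vertex has degree two. The nodes therefore cut the graph into *chains*, which are paths between two nodes, possibly equal, with no node in the interior. A circuit that enters a chain traverses all of it.

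Suppose there are $v$ nodes and $q$ chains. Then $\chi=q-v+1\ge0$ is the number of independent cycles. Summing the degrees of the nodes gives $2q\ge3v-2t$. Hence
$$q\le3\chi+2t-3,\qquad \chi\le q\le2L .$$
Let chain $j$ have length $\ell_j$ and be traversed $2m_j$ times, so that $m_j\le2L$. Put $h=\sum_j(m_j-1)$. We bound the contribution of given $(\chi,q,h)$.

*Diagrams.* Number the nodes and chains in order of first appearance. There are $2q+2h$ traversals, of three kinds.

* A new chain leads to a new node. No further choice is needed.
* A new chain leads to an old node. This happens $\chi$ times, each with at most $v\le2q$ choices.
* An old chain is used. This happens $q+2h$ times, each with at most $2q$ choices of chain and direction.

For each traversal we also record its kind and whether it starts one of the walks of the circuit. The resulting record is the *diagram*. There are at most $6^{2q+2h}(2q)^{\chi+q+2h}$ diagrams.

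*Lengths.* Since $\sum\ell_j\le2L$, there are at most $\binom{2L}q\le(2L)^q/q!$ choices of the lengths.

*Labels.* The diagram and the lengths determine the circuit up to the labels of its vertices. By (10) and $CL/D\le1$,
$$\mathbb EH_w\le(CL/D)^h\prod_{\text{edges }ab}\Gamma_{ab}.$$
Sum over the labels without requiring them to be distinct. The interior vertices of chain $j$ produce an entry of $\Gamma^{\ell_j}$, which is at most $C/d$. The nodes produce a factor $d^v$. The result is at most $C^qd^{1-\chi}(CL/D)^h$.

Multiply the three bounds, and use $q^q/q!\le3^q$ and $q\le2L$. The contribution of $(\chi,q,h)$ is at most
$$d^{1-\chi}(2q)^\chi(CL)^q(CL^3/D)^h .$$
By (8), the sum over $h$ costs a factor of at most two. Summing over $q\le3\chi+2t-3$ gives $CdL^{2t-3}$ for $\chi=0$, and $CdL^{2t-3}(C\chi L^3/d)^\chi$ for $\chi\ge1$. Finally, $C\chi L^3/d\le1/2$ because $\chi\le2L$ and $L^7\le d$. Thus
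$$\sum_{1\le\chi\le 2L}\Big(\frac{C\chi L^3}d\Big)^\chi\le\frac{CL^3}d\sum_{\chi\ge1}\chi\,2^{1-\chi}=\frac{4CL^3}d .$$
Both claims follow. $\square$

### 5.3 Proof of Theorem 1

Put
$$K=\operatorname{diag}\big(1/u+\delta+u(\Gamma\mathbf 1)_a\big)-H=\operatorname{diag}(g)^{1/2}(\Lambda-W)\operatorname{diag}(g)^{1/2}.$$

*Step 1: the event $\mathcal A$.* Let $B$ be the matrix indexed by ordered pairs of distinct vertices, with $B_{(a,b),(b,b')}=H_{bb'}$ for $b'\ne a$ and all other entries zero. An entry of $B^L$ is a sum of $H_\gamma$ over non-backtracking walks of $L$ steps with common endpoints. Expanding $\|B^L\|_F^2$ therefore produces circuits of two walks, each at most $d$ times. By Lemma 1, $\mathbb E\|B^L\|_F^2\le Cd^2L$.

Let $\eta=C\sqrt{(\log d)/D}$, and let $\mathcal A$ be the event
$$\|(uB)^L\|_F\le\frac1d,\qquad \max_{a,b}|H_{ab}|\le\eta,\qquad \max_a\Big|\sum_bH_{ab}^2-(\Gamma\mathbf 1)_a\Big|\le\eta .$$
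Since $u^L=d^{-7}$, Markov's inequality shows that the first condition fails with probability at most $CLd^{-10}$. For a suitable constant in $\eta$, each of the other two fails with probability at most $d^{-10}$. This follows from the tail bound in (6), and from Bernstein's inequality with (10). Thus $\mathbb P(\mathcal A)\ge1-d^{-8}$.

*Step 2: the certificate.* We work on $\mathcal A$. For $0\le\tau\le u$, define the symmetric matrix $Q(\tau)$ by
$$Q(\tau)_{aa}=1+\sum_b\frac{\tau^2H_{ab}^2}{1-\tau^2H_{ab}^2},\qquad Q(\tau)_{ab}=-\frac{\tau H_{ab}}{1-\tau^2H_{ab}^2}\quad(a\ne b).$$
The spectral radius of $\tau B$ is less than one. Given $z\in\mathbb R^d$, put $\bar z_{(a,b)}=z_b$ and
$$f=\sum_{k\ge0}(\tau B)^k\bar z,\qquad y_b=z_b+\tau\sum_{b'}H_{bb'}f_{(b,b')} .$$
The equation $f=\bar z+\tau Bf$ reads $f_{(a,b)}=y_b-\tau H_{ab}f_{(b,a)}$. Solving it together with the equation for $(b,a)$ gives
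$$f_{(a,b)}=\frac{y_b-\tau H_{ab}y_a}{1-\tau^2H_{ab}^2}.$$
Substituting this in the definition of $y$ gives $Q(\tau)y=z$. So $Q(\tau)$ is invertible for all $\tau\le u$. Since $Q(0)=I$, continuity implies $Q(u)\succ0$.

On $\mathcal A$, the absolute row sums of $Q(u)-u(K-\delta I)$ are at most $C\eta$. We have $C\eta\le u\delta$, because $\delta\ge(\log d)^2/\sqrt D$. Hence $uK\succeq Q(u)$, so $K\succeq Q(u)\succ0$ and $\Lambda\succ W$. Since $H$ is bipartite, $-H$ is conjugate to $H$ by a diagonal sign matrix. It follows that $K$ is at most twice its diagonal part, and so $\|K\|_{op}\le C$.

For the last bound in (13), take $\tau=u$. Let $T$ be the symmetric matrix whose $(a,b)$ entry is the sum of $u^\ell H_\gamma$ over non-backtracking walks from $a$ to $b$ with $1\le\ell\le L$ steps. Splitting the series for $f$ at $k=L$ gives
$$y_b-((I+T)z)_b=u\sum_{b'}H_{bb'}\big((uB)^Lf\big)_{(b,b')} .$$
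The formula for $f$ shows that $\|f\|\le C\sqrt d\|y\|$. The rows of $H$ have bounded length, so the right side has norm at most $Cd^{-1/2}\|y\|\le\|y\|/2$. Thus $\|Q(u)^{-1}z\|\le2\|(I+T)z\|$ for every $z$. By the min-max principle,
$$\operatorname{tr}(\Lambda-W)^{-4}\le C\operatorname{tr}K^{-4}\le C\operatorname{tr}Q(u)^{-4}\le C(d+\operatorname{tr}T^4).$$
Lemma 1 with $t=4$ gives $\mathbb E\operatorname{tr}T^4\le CdL^5$.

*Step 3: the uncalibrated vectors.* Let $G_{ab}=\langle x_a,x_b\rangle$. The coefficients in (12) satisfy
$$\max_\ell c_\ell^2\le C/L,\qquad 2-2\sum_\ell c_\ell c_{\ell+1}=\sum_\ell(c_{\ell+1}-c_\ell)^2\le C/L^2 .$$
Put $p_\ell(a)=\sum_{\gamma\in\mathcal S_\ell(a)}\Gamma_\gamma\phi_{\gamma_+}$. By (10), the numbers $\Gamma_{ab}\phi_b/\phi_a\le C/d$ are the transition probabilities of a Markov chain. The ratio $p_\ell(a)/\phi_a$ is the probability that this chain, started at $a$, is self-avoiding for $\ell$ steps. Hence
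$$1-CL^2/d\le p_\ell(a)/\phi_a\le1\qquad(\ell\le L).$$
Distinct self-avoiding walks from $a$ have distinct edge sets, so their weights are uncorrelated. Therefore $\mathbb E\|x_a\|^2=\sum_\ell c_\ell^2p_\ell(a)$, which lies between $(1-CL^2/d)\phi_a$ and $\phi_a$.

Every term in the expansion of $\mathbb E\langle H,G\rangle=\sum_{a,b}\mathbb EH_{ab}\langle x_a,x_b\rangle$ is nonnegative. Keep the terms in which the walk from $a$ is the step to $b$ followed by the walk from $b$, and those with $a$ and $b$ exchanged. This gives
$$\mathbb E\langle H,G\rangle\ge2\sum_\ell c_\ell c_{\ell+1}\sum_ap_{\ell+1}(a)\ge(2-C/L^2)\sum_a\phi_a .$$
Since $\Gamma\phi=\phi$, we also have $\sum_aK_{aa}\phi_a=(1/u+\delta+u)\sum_a\phi_a$. With (8), it follows that
$$\mathbb E\langle K,G\rangle\le Cd\delta. \tag{19}$$

The expansion of $\|G\|_F^2$ is a sum over circuits of four walks, with coefficients at most $C/L^2$. Lemma 1 with $t=4$ gives $\mathbb E\|G\|_F^2\le CdL^3$.

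The expansion of $\sum_a\|x_a\|^4$ involves only circuits with at most three distinct corners. By Lemma 1, those whose graph contains a cycle contribute at most $CL^4$ in expectation. If the graph is a tree, two self-avoiding walks with the same endpoints coincide. The term then has weight $H_\gamma^2H_{\gamma'}^2$, where $\gamma$ and $\gamma'$ start at $a$ and share exactly their first $j\ge0$ edges.

For each $a$, the terms with $j=0$ contribute at most $(\mathbb E\|x_a\|^2)^2\le\phi_a^2$. For $j\ge1$, let $\gamma''$ be the part of $\gamma'$ after the shared edges. By (10), $\mathbb EH_\gamma^2H_{\gamma'}^2\le(C/D)^j\Gamma_\gamma\Gamma_{\gamma''}$. Sum over $\gamma''$ and then $\gamma$ using $\Gamma\phi=\phi$, and over their lengths using $\sum c_\ell^2=1$. These terms contribute at most $C\sum_{j\ge1}(C/D)^j\le C/D$.

Combining these estimates with the lower bound on $\mathbb E\|x_a\|^2$, we obtain
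$$\sum_a\mathbb E(\|x_a\|^2-\phi_a)^2\le C(d/D+L^4)\le Cd/L^2. \tag{20}$$

*Step 4: calibration.* For $a\ne b$ we have $|Z_{ab}|\le C|G_{ab}|$, and the diagonal of $Z$ is bounded. This proves $\mathbb E\|Z\|_F^2\le CdL^3$.

In both cases of the calibration step, $\|\bar x_a-x_a\|^2\le C(\|x_a\|^2-\phi_a)^2$. On $\mathcal A$ we have $0\preceq K\preceq CI$, so
$$\langle\Lambda-W,Z\rangle=\sum_{a,b}K_{ab}\langle\bar x_a,\bar x_b\rangle\le2\langle K,G\rangle+C\sum_a\|\bar x_a-x_a\|^2 .$$
By (10), $\mathbb E\|K\|_F^4\le Cd^2$. Hölder's inequality then gives
$$\big|\mathbb E[\langle K,G\rangle;\mathcal A^c]\big|\le\mathbb P(\mathcal A^c)^{1/4}(\mathbb E\|K\|_F^4)^{1/4}(\mathbb E\|G\|_F^2)^{1/2}\le C .$$
The first bound in (13) now follows from (19) and (20). $\square$

### 5.4 Proof of Theorem 3

We need to compare the empirical and full squared norms on the max-norm ball. Bounds of this kind are due to [14] and were used in [7]. We include a proof for our sampling model.

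**Lemma 2.** *With probability at least $1-d^{-8}$, all $M$ with $\|M\|_{\max}\le1$ satisfy*
$$c\pi_0\|M\|_F^2-Cd\log^2d\le\|\mathcal P_\Omega M\|_F^2\le C\pi_0\|M\|_F^2+Cd\log^2d. \tag{21}$$

*Proof.* By Grothendieck's inequality, $M/2$ lies in the convex hull of the rank-one sign matrices [13]. There are at most $2^d$ such matrices.

Fix a dyadic number $\zeta\in[1/d,1]$, and sample $k=\lceil C\zeta^{-2}\log d\rceil$ sign matrices from a convex combination representing $M/2$. Let $M'$ be twice their average. By Hoeffding's inequality, $\|M'-M\|_\infty\le\zeta/4$ for some outcome. The index set $A=\{|M'_{ij}|\ge3\zeta/4\}$ then satisfies
$$\{|M_{ij}|\ge\zeta\}\subset A\subset\{|M_{ij}|\ge\zeta/2\},$$
and it belongs to a deterministic family of at most $2^{dk}$ sets.

Let $N=|A\cap\Omega|$. By Chernoff's bound, each of the inequalities $N\le2\mathbb EN+2x$ and $\mathbb EN\le2N+2x$ fails with probability at most $e^{-x}$. Take $x=dk+10\log d$ and a union bound over $A$ and $\zeta$. By (6), $\mathbb EN\asymp\pi_0|A|$, and $\zeta^2x\le Cd\log d$.

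Now multiply both inequalities by $\zeta^2$ and sum over $\zeta$. This gives (21), because for $|y|\le1$,
$$\frac{y^2}4-\frac1{d^2}\le\sum_\zeta\zeta^21\{|y|\ge\zeta\},\qquad \sum_\zeta\zeta^21\{|y|\ge\zeta/2\}\le6y^2. \qquad\square$$

**Proof of Theorem 3.** We first choose $s$. Take any $s\in[1/2,1]^d$ and let $\Lambda=\Lambda(s)$. The columns of $\widetilde U$ span the range of $\Lambda_{\rm r}^{1/2}U$. Hence the $j$th rows of these matrices satisfy
$$\|\widetilde U_j\|^2=\Lambda_{jj}\,U_j^\top(U^\top\Lambda_{\rm r}U)^{-1}U_j\le C\mu_0r/d_1 .$$
By (14) and the Cauchy–Schwarz inequality,
$$(X_\Lambda)_{jj}\le\Lambda_{jj}^{-1}\|\widetilde\Theta_j\|\,\|\widetilde U_j\|\le C\|\Theta\|_\infty\sqrt{\mu_0r}\le R/2 .$$
The same bound holds for column indices. In particular, $\|\Theta\|_{\max}\le R$.

Up to conjugation by $\Lambda^{-1/2}$, the diagonal blocks of $X_\Lambda$ are $(\widetilde\Theta\widetilde\Theta^\top)^{1/2}$ and $(\widetilde\Theta^\top\widetilde\Theta)^{1/2}$. They are therefore continuous in $\Lambda$. So the map
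$$s\mapsto\mathbf 1-\operatorname{diag}(X_{\Lambda(s)})/R$$
is continuous and sends $[1/2,1]^d$ into itself. By Brouwer's theorem it has a fixed point $s$, which is deterministic. For this $s$, the matrix $Z$ of Section 2 makes every diagonal entry of $X_\Lambda+RZ$ equal to $R$.

Work on the intersection of $\mathcal A$ and the event of Lemma 2. Apply Theorem 2, and apply (21) to $\Delta/(2R)$ and to $Z^\circ$. We obtain
$$c\pi_0\|\Delta\|_F^2\le C\pi_0R^2\|Z\|_F^2+CR^2d\log^2d+\sigma\sqrt D\,\big\{R\langle\Lambda-W,Z\rangle+C\sqrt r\|\Delta\|_F\big\}.$$
Solving this quadratic inequality and using $\pi_0=D/d$ gives
$$\frac{\|\Delta\|_F^2}{d^2}\le C\Big\{\frac{\sigma^2r}D+\frac{R^2\|Z\|_F^2}{d^2}+\frac{R^2\log^2d}D+\frac{\sigma R\langle\Lambda-W,Z\rangle}{d\sqrt D}\Big\}.$$
The complementary event has probability at most $2d^{-8}$, and $\|\Delta\|_\infty\le2R$ always. By (13),
$$\mathbb E\,\mathrm{MSE}\le C\Big\{\frac{\sigma^2r}D+\frac{R^2L^3}d+\frac{R^2\log^2d}D+\frac{\sigma R\log^2d}{L^2\sqrt D}\Big\}.$$
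By (8), both $L^3/d$ and $1/D$ are at most $1/(L^2\sqrt D)\asymp\rho_n$. This proves (17). $\square$

### 5.5 Proof of Theorem 4

Apply Theorem 1 with $s=\mathbf 1$. Here $D=4n/d$, $g_a=\sqrt2$ and $\Gamma\mathbf 1=\mathbf 1$. Hence $\Lambda=\lambda_0I$ with $\sqrt2\le\lambda_0\le C$. Put $\lambda=\lambda_0\sigma\sqrt D$. We work on $\mathcal A$, where $\|\varepsilon\|_{op}\le\lambda$. By (13), (21) and (8),
$$\langle\varepsilon,Z^\circ\rangle=\lambda d_1\{1-O_P(\delta)\},\qquad \|\mathcal P_\Omega Z^\circ\|_F^2=O_P(DL^3+d\log^2d)=O_P(\lambda d\delta).$$

Let $0\le\beta<R$ and $\Theta_0=\beta\mathbf 1\mathbf 1^\top$. Then $M=\Theta_0+(R-\beta)Z^\circ$ is feasible, and $\langle\varepsilon,\Theta_0\rangle\ge-\lambda\beta d_1$. So (18) gives, for every solution,
$$\langle\varepsilon,\widehat\Theta\rangle\ge\lambda d_1\{R-2\beta-O_P(\delta)\}-\|\mathcal P_\Omega(\Theta-\Theta_0)\|_F^2. \tag{22}$$
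Under the assumptions of the theorem, $\delta\to0$.

*Part (i).* Put
$$\beta=\frac\alpha{\sqrt\mu}\le\frac{\alpha^2}{64R},\qquad \theta=\frac{\sigma}{16R\sqrt D}.$$
Let $J$ be a set of $\lfloor\theta d_1\rfloor$ rows. Let $\Theta$ equal $\alpha$ on these rows and $\beta$ on all others. Then $\Theta$ has rank one, $\|\Theta\|_\infty=\|\Theta\|_{\max}=\alpha$ and $\mu_0\le\alpha^2/\beta^2=\mu$.

The expected number of observations in the rows of $J$ tends to infinity and is at most $\theta d_1D/2$. So, with probability tending to one,
$$\|\mathcal P_\Omega(\Theta-\Theta_0)\|_F^2\le\alpha^2\theta d_1D\le\lambda d_1\alpha^2/(16R).$$
Since $\langle\varepsilon,\widehat\Theta\rangle\le\lambda\|\widehat\Theta\|_*$, it follows from (22) that
$$\|\widehat\Theta\|_*/d_1\ge R-2\beta-\alpha^2/(16R)-o_P(1). \tag{23}$$

Suppose that some solution satisfies $\|\widehat\Theta-\Theta\|_F^2\le\alpha^2|J|d_1/4$. Then $\|\widehat\Theta\|_F\le(\beta+o(1))d_1$, and the average entry of $\widehat\Theta$ in the rows of $J$ is at least $\alpha/2$. Write $\widehat\Theta=F_1F_2^\top$ with squared row lengths at most $R$, and let $\bar f$ be the mean row of $F_2$. That average entry is at most $\sqrt R\|\bar f\|$, so $\|\bar f\|^2\ge\alpha^2/(4R)$. Consequently,
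$$\|F_2-\mathbf 1\bar f^\top\|_F^2\le d_1\{R-\alpha^2/(4R)\}.$$

We have $\widehat\Theta=F_1(F_2-\mathbf 1\bar f^\top)^\top+\widehat\Theta\mathbf 1\mathbf 1^\top/d_1$. The last matrix has rank at most one and Frobenius norm at most $\|\widehat\Theta\|_F$. Therefore
$$\|\widehat\Theta\|_*/d_1\le\sqrt{R^2-\alpha^2/4}+\beta+o(1)\le R-\alpha^2/(8R)+\beta+o(1).$$
Since $3\beta\le3\alpha^2/(64R)<\alpha^2/(16R)$, this contradicts (23) with probability tending to one. Hence, with probability tending to one, every solution satisfies
$$\mathrm{MSE}\ge\frac{\alpha^2|J|}{4d_1}\ge\frac{\alpha^2\theta}5=\frac{\sigma\alpha^2}{160R}\sqrt{\frac dn}.$$

*Part (ii).* For $n\ge d^{11/7}$, the second term attains the minimum in (7). Thus $L^3/d\asymp d^{-1/10}n^{-3/10}$, and $\kappa=\delta\log d\to0$. By (22) with $\beta=0$, with probability tending to one,
$$\langle\varepsilon,\widehat\Theta\rangle\ge\lambda d_1R(1-\kappa).$$

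Let $k$ be the number of singular values of $\varepsilon$ above $\lambda(1-2\kappa)$. Soft-thresholding at this level gives $\varepsilon=\varepsilon'+\varepsilon''$ with
$$\|\varepsilon'\|_F\le2\kappa\lambda\sqrt k,\qquad \|\varepsilon''\|_{op}\le\lambda(1-2\kappa).$$
Since $\|\widehat\Theta\|_*\le Rd_1$, we obtain
$$\kappa\lambda Rd_1\le\langle\varepsilon',\widehat\Theta\rangle\le2\kappa\lambda\sqrt k\,\|\widehat\Theta\|_F .$$
Thus $\mathrm{MSE}\ge R^2/(4k)$.

Each of these $k$ singular values gives an eigenvalue of $\Lambda-W$ in $(0,2\kappa\lambda_0)$. By the last bound in (13),
$$k\le(2\kappa\lambda_0)^4\operatorname{tr}(\Lambda-W)^{-4}=O_P(\kappa^4dL^5)=O_P(dL^{-3}\log^{12}d).$$
The claim follows. $\square$
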